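\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sa}[1]{\mathscr{#1}}
\newcommand{\dcf}{\mathrm{DCF}}
\newcommand{\ncd}{\mathrm{NCD}}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\rcf}{\mathrm{RCF}}
\newcommand{\acf}{\mathrm{ACF}}
\newcommand{\triv}{\mathrm{Triv}}
\newcommand{\vvec}{\mathrm{Vec}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\der}{\partial}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
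\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[]{Generic derivations and infinite dimensional space:\\ a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walsberg's theorem on trace equivalence between fields with generic derivations and infinite dimensional space over a model of the underlying theory, and we remove the $\nip$ hypothesis from the henselian case.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\Sa M$ be a model of a complete theory $T$ and let $\kappa$ be an infinite cardinal.
Following Walsberg~\cite{W3}, we write $D^\kappa(T)$ for the theory of the structure with sorts $M^\kappa$ and $\Sa M$, connected by the coordinate projections.
A structure $\Sa N$ {\bf trace defines} $\Sa M$ when there is a map $\tau \colon M \to N^n$ along which every $\Sa M$-definable relation is pulled back from an $\Sa N$-definable relation.
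Two theories are {\bf trace equivalent} when a model of each is trace definable in a model of the other.

\medskip
It is shown in \cite{W3} that many familiar theories are trace equivalent to some $D^\kappa(T)$.
The main theorem of this kind, \cite[Thm.~6.9]{W3}, concerns the theories $\dcf^\kappa_T$ and $\ncd^\kappa_T$ of a model of $T$ with $\kappa$ generic commuting, respectively non-commuting, derivations.
Their definitions are recalled in Section~\ref{section:fields}.
We prove it in the following form.

\begin{theorem*}
Let $T$ be a complete theory of characteristic zero fields, possibly with extra structure, and let $\kappa \ge 1$.
Then $T^*$ is trace equivalent to $D^{\kappa + \aleph_0}(T)$ in each of these cases.
\begin{enumerate}[leftmargin=*]
\item $T$ is algebraically bounded, $\kappa$ is infinite, and $T^* = \dcf^\kappa_T$.
\item $T$ is algebraically bounded, $\kappa \ge 2$, and $T^* = \ncd^\kappa_T$.
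\item $T$ is the theory of a henselian field which is not algebraically closed, and $T^* = \dcf^\kappa_T$.
\item $T$ is o-minimal and $T^* = \dcf^\kappa_T$.
\end{enumerate}
\end{theorem*}

In \cite{W3} the field in (3) is assumed to be $\nip$.
Otherwise the statement is the same.

\medskip
The content of the theorem is that $T^*$ trace defines $D^{\kappa+\aleph_0}(T)$.
Walsberg uses three separate criteria for this.
In cases (3) and (4) he finds a model of $T$ as a residue field which is interpretable in a Shelah expansion.
That argument depends on four substantial theorems, see \cite[Facts~1.10 and 6.6--6.8]{W3}:
\begin{itemize}[leftmargin=*]
\item Shelah's theorem on externally definable sets in $\nip$ structures,
\item Jahnke's theorem on external definability of henselian valuations on $\nip$ fields,
\item the theorem that a henselian field $K$ of characteristic zero is elementarily equivalent to a non-trivially valued henselian field with residue field $K$,
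\item van den Dries's description of the residue field of a $T$-convex valuation.
\end{itemize}
We use none of them, because there is no need to construct a quotient.
Let $W$ be one definable infinitesimal neighborhood of zero in an elementary extension of $\Sa M$.
If $X \subseteq M^n$ is closed and definable and $b \in M^n$, then any perturbation of $b$ by $W^n$ lies in $X^* + W^n$ exactly when $b \in X$.
In our fields every definable set is a boolean combination of closed definable sets.
This comes from cell decomposition in the o-minimal case, and in the henselian case from the standard description of definable sets that also underlies algebraic boundedness.
So an element $b$ of $M$ can be represented by any element of $b + W$.
There is then enough room to choose independent representatives, on which derivations can be prescribed at will.
All four cases become instances of one construction.

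\medskip
Several ideas are borrowed.
Lemma~\ref{lem:criterion} is a version of \cite[Lemma~3.2]{W3} in which points are replaced by sets.
Coding a sequence by approximate values of successive derivatives is the idea of \cite[Lemma~3.6]{W3}, and the codings in (1) and (2) are adapted from \cite[Lemma~3.4 and Prop.~3.3]{W3}.
Standard parts of o-minimal definable sets are studied in \cite{Mar}, and reduction to closed sets is used in \cite{Wnotes} to define sets in a Shelah expansion.
Our contribution is to use closed sets, through Lemma~\ref{lem:top}, to bypass that expansion and the residue field.

\medskip
Sections~\ref{section:space}--\ref{section:fields} contain the proof of the theorem.
Section~\ref{section:more} is not needed for it.
There we obtain from the same lemmas the other equivalences with $D^\kappa(T)$ listed in the introduction of \cite{W3}, and the reduction of local trace definability to trace definability.

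\section{Conventions and background}

\subsection{Conventions}
Unless we say otherwise, theories are complete and have infinite models, $T$ is an $L$-theory, and definability allows parameters.
When $\Sa M \prec \Sa F$ and $X$ is $\Sa M$-definable, $X^*$ is the set which the same formula defines in $\Sa F$.
Exponents on sets denote cartesian powers and exponents on maps denote iterates.
For two-sorted structures, a trace definition maps each sort into a finite product of sorts.
This agrees with the notion obtained by merging the sorts.

\subsection{Background}
The map $\tau$ in a trace definition is automatically injective, since equality is a pullback along $\tau$.
It is enough to check the definition on $\emptyset$-definable relations, since a parameter $c$ can be replaced by $\tau(c)$.
We say that $T$ trace defines $T'$ when some model of $T$ trace defines some model of $T'$.

\begin{fact}\label{fact:some}
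If $T$ trace defines $T'$ then all models of $T'$ are trace definable in models of $T$.
Hence trace definability of theories is transitive.
\end{fact}

This goes back to \cite{W1}.
Given one trace definition $\tau \colon O \to N^n$, pass to a highly saturated elementary extension of $(\Sa O, \Sa N, \tau)$.
The extended map is still a trace definition, and we can restrict it to an elementary copy of any prescribed model of $T'$.

\section{Infinite dimensional space}\label{section:space}
For $\Sa M \models T$ and an infinite set $I$, let $D^I(\Sa M) = (M^I, \Sa M, (\pi_i)_{i \in I})$, where $\pi_i(p) = p_i$.
We use $x$ for variables over $M^I$ and $y$ for variables over $M$.
A {\bf basic} formula is one of the form
\[
\vartheta(\pi_{i_1}x_{j_1}, \ldots, \pi_{i_d}x_{j_d}, y_1, \ldots, y_m), \quad \text{where $\vartheta$ is an $L$-formula.}
\]
Lemma~\ref{lem:qe} is contained in \cite[Prop.~2.1]{W3}, where it is obtained by way of a model completion.
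It has a direct proof.

\begin{lemma}\label{lem:qe}
Every formula is equivalent in $D^I(\Sa M)$, uniformly in $\Sa M \models T$, to a boolean combination of basic formulas and equalities $x_j = x_k$.
In particular the theory of $D^I(\Sa M)$ depends, up to relabeling, only on $T$ and $|I|$.
\end{lemma}

\begin{proof}
Atomic formulas have the required form and basic formulas are closed under boolean operations.
So it suffices to remove one existential quantifier from the conjunction of a basic formula with non-trivial equalities and inequalities between $x$-variables.
A quantifier $\exists y$ is absorbed into the basic formula.
Consider $\exists x$.
If some conjunct is $x = x'$, substitute $x'$ for $x$.
Otherwise delete the inequalities involving $x$, and replace the distinct terms $\pi_i x$ by new existentially quantified $y$-variables.
This gives an equivalent formula, since infinitely many elements of $M^I$ take prescribed values on finitely many coordinates.
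\end{proof}

Following \cite{W3}, functions $f_i \colon O \to M$, $i \in I$, {\bf witness local trace definability} of $\Sa O$ in $\Sa M$ if every $\Sa O$-definable set is defined by an $L(M)$-formula in finitely many terms $f_i(z_j)$, where the $z_j$ range over $O$.

\begin{lemma}\label{lem:upper}
If $I$ is infinite and $(f_i)_{i \in I}$ witnesses local trace definability of $\Sa O$ in $\Sa M$, then $D^I(\Sa M)$ trace defines $\Sa O$.
\end{lemma}

\begin{proof}
Send $a$ to $(f_i(a))_{i \in I}$ and replace each term $f_i(z_j)$ by $\pi_i x_j$.
\end{proof}

\section{Criterion for trace defining $D^\kappa(T)$}\label{section:criterion}

\begin{definition}\label{def:thick}
A {\bf thickening} of $\Sa M$ in $\Sa N$ is a family $(B_b)_{b \in M}$ of nonempty subsets of $N$ such that for every $\Sa M$-definable $X \subseteq M^n$ there is an $\Sa N$-definable $X' \subseteq N^n$ with
\[
b \in X \quad \Longleftrightarrow \quad c \in X' \qquad \text{for all $b \in M^n$ and $c \in B_{b_1} \times \cdots \times B_{b_n}$.}
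\]
\end{definition}

The sets $B_b$ are pairwise disjoint, as one sees by taking $X$ to be a point.
A thickening in $\Sa N$ remains a thickening in any expansion of an elementary extension of $\Sa N$.
If $\Sa M \prec \Sa N$ then the singletons $B_b = \{b\}$ form a thickening.

\begin{lemma}\label{lem:criterion}
Let $(B_b)_{b \in M}$ be a thickening of $\Sa M$ in $\Sa N$ and let $(g_i)_{i \in I}$ be an infinite family of $\Sa N$-definable functions $N \to N$.
Suppose that for each $p \in M^I$ there is $a_p \in N$ with $g_i(a_p) \in B_{p_i}$ for all $i \in I$.
Then $\Sa N$ trace defines $D^I(\Sa M)$.
\end{lemma}

\begin{proof}
Send $p \in M^I$ to $a_p$ and send $b \in M$ to any element of $B_b$.
We check the two kinds of formula in Lemma~\ref{lem:qe}.
The map $p \mapsto a_p$ is injective because the $B_b$ are disjoint, so equality is the pullback of equality.
If $\vartheta$ defines $X$ in $\Sa M$, then $\vartheta(\pi_{i_1}x_{j_1}, \ldots, \pi_{i_d}x_{j_d}, y_1, \ldots, y_m)$ is the pullback of the condition $(g_{i_1}(x_{j_1}), \ldots, g_{i_d}(x_{j_d}), y_1, \ldots, y_m) \in X'$.
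\end{proof}

We now produce thickenings by infinite sets.

\begin{lemma}\label{lem:top}
Let $\Sa M$ expand a field which carries a non-discrete field topology.
Suppose that
\begin{enumerate}[(a), leftmargin=*]
\item $\{aU : a \in M^\times\}$ is a neighborhood basis at zero for some definable $U \subseteq M$, and
\item every definable subset of every $M^n$ is a boolean combination of closed definable sets.
\end{enumerate}
Then $\Sa M$ has a thickening by infinite definable sets in any $|M|^+$-saturated $\Sa F \succ \Sa M$.
\end{lemma}

\begin{proof}
By (a) and saturation there is $\varepsilon \in F^\times$ such that $W = \varepsilon U^*$ is contained in $aU^*$ for every $a \in M^\times$.
The set $W$ is infinite and contains zero.
Put $B_b = b + W$.

The sets $X$ for which an $X'$ as in Definition~\ref{def:thick} exists are closed under boolean operations.
So by (b) we may assume that $X \subseteq M^n$ is closed.
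Take $X' = X^* + W^n$.
If $b \in X$ then $b + W^n \subseteq X'$.
Suppose $b \in M^n \setminus X$.
As $X$ is closed and subtraction is continuous, some $V = aU$ with $a \in M^\times$ satisfies
\[
(b + V^n) \cap (X + V^n) = \emptyset.
\]
This is a first order statement over $M$, so it holds in $\Sa F$.
Since $W \subseteq V^*$, it follows that $b + W^n$ is disjoint from $X'$.
\end{proof}

\section{Fields with derivations}\label{section:fields}
In this section $T$ expands the theory of characteristic zero fields and is either algebraically bounded or o-minimal.
Here $T$ is {\bf algebraically bounded} if in each of its models $\acl$ is relative field-theoretic algebraic closure over $\dcl(\emptyset)$.
This is equivalent to the original definition in \cite{vdD} by \cite{JY}.
A field is {\bf henselian} if it has a non-trivial henselian valuation.
Henselian fields of characteristic zero are algebraically bounded, with $\dcl(\emptyset)$ algebraic over $\Q$, see \cite{vdD} and \cite[Thm.~5.5]{JK}.
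In both settings $\acl$ satisfies exchange, and ``independent'' and ``basis'' refer to $\acl$.

\medskip
In the o-minimal setting all derivations are {\bf $T$-compatible}: they obey the chain rule for every $\emptyset$-definable $C^1$-function with open domain.
In the algebraically bounded setting all derivations vanish on $\dcl(\emptyset)$.\footnote{This is automatic for pure henselian fields. In general the derivations must be specified on $\dcl(\emptyset)$ for the theories below to be complete, as they are taken to be in \cite{W3}. The derivations constructed in the proof of \cite[Thm.~6.9(1)]{W3} vanish there too.}

\begin{fact}\label{fact:extend}
Let $\Sa M \prec \Sa F$ be models of $T$ and let $A$ be a basis of $F$ over $M$.
Every function $A \to F$ extends uniquely to a derivation of $\Sa F$ which vanishes on $M$.
The commutator of two derivations is a derivation.
\end{fact}

For ordinary derivations this is classical.
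For $T$-compatible derivations it is \cite[Lemmas~2.13 and 2.19]{FK}.

\medskip
Let $\dcf^\kappa_T$ be the model companion, relative to $T$, of the theory of models of $T$ with commuting derivations $(\der_i)_{i < \kappa}$.
For algebraically bounded $T$, define $\ncd^\kappa_T$ in the same way without requiring commutativity.
Let $T^*$ be one of these theories.
Let $\Theta$ be the free commutative monoid on the $\der_i$ in the first case and the free monoid in the second, so that $|\Theta| = \kappa + \aleph_0$.
We need only two properties of $T^*$.

\begin{fact}\label{fact:companion}
\leavevmode
\begin{enumerate}[(a), leftmargin=*]
\item If $\Sa F \models T$ carries $\kappa$ derivations, which commute if $T^* = \dcf^\kappa_T$, then they extend to some $\Sa N \succ \Sa F$ so as to give a model of $T^*$.
\item Modulo $T^*$, each formula $\varphi(z_1, \ldots, z_n)$ is equivalent to an $L$-formula in finitely many terms $\theta z_j$ with $\theta \in \Theta$.
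\end{enumerate}
\end{fact}

For finite $\kappa$, the existence of $T^*$ and Fact~\ref{fact:companion} are results of Fornasiero and Terzo~\cite[\S\S 3--5]{FT} in the algebraically bounded setting, and of Fornasiero and Kaplan~\cite[\S\S 4, 6]{FK} in the o-minimal setting.
For infinite $\kappa$, the theory $T^*$ is defined in \cite{W3} by requiring its restriction to any finite set of derivations to be the corresponding theory.
Then (b) is immediate and (a) follows by compactness.
Applying (b) to sentences shows that $T^*$ is complete, so the ``any completion'' of \cite[Thm.~6.9(4)]{W3} is $T^*$ itself.

\begin{lemma}\label{lem:prescribe}
Let $\Sa M \prec \Sa F$ be models of $T$ and let $A \subseteq F$ be independent over $M$.
Let $(f_i)_{i < \kappa}$ be maps $A \cup M \to A \cup M$ which vanish on $M$, and which commute if $T^* = \dcf^\kappa_T$.
Then there is $(\Sa N, (\der_i)_{i < \kappa}) \models T^*$ such that $\Sa F \prec \Sa N$ and each $\der_i$ extends $f_i$.
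\end{lemma}

\begin{proof}
Enlarge $A$ to a basis of $F$ over $M$ and let each $f_i$ vanish on the new elements.
By Fact~\ref{fact:extend} each $f_i$ extends to a derivation $\der_i$ of $\Sa F$.
If the $f_i$ commute, then $[\der_i, \der_j]$ vanishes on $M$ and on the basis, so it is zero by uniqueness.
Now apply Fact~\ref{fact:companion}(a).
\end{proof}

We next check the hypotheses of Lemma~\ref{lem:top}.
For an o-minimal field with the order topology, take $U = (-1, 1)$ in (a).
Condition (b) holds because each definable set is a finite union of cells, and each cell is open in its closure~\cite[Ch.~3, \S 2]{tame}.
For a henselian field we use the valuation topology and the following two standard facts, whose short derivations we recall.

\begin{fact}\label{fact:hensel}
Let $v$ be a non-trivial henselian valuation on a field $K$ of characteristic zero.
\begin{enumerate}[(a), leftmargin=*]
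\item If $K$ is not algebraically closed, then there is $U \subseteq K$, definable in the field $K$, such that $\{aU : a \in K^\times\}$ is a neighborhood basis at zero.
\item Every definable $X \subseteq K^n$ is a finite union of sets $Y$ which are definable and relatively $v$-open in some Zariski closed set $Z$.
\end{enumerate}
\end{fact}

Part (a) is due to Prestel and Ziegler~\cite{PZ}.
Take a monic irreducible $f \in K[t]$ of degree $d \ge 2$, take $c \in K$ with $f'(c) \ne 0$, and put $U = \{f(t)^{-1} - f(c)^{-1} : t \in K\}$.
This is a neighborhood of zero by Hensel's lemma.
Let $\alpha \neq \beta$ be roots of $f$.
As $v$ extends uniquely to the algebraic closure, $v(t - \alpha) = v(t - \beta) \le v(\alpha - \beta)$ for all $t \in K$.
So $v(f(t)) \le d\,v(\alpha - \beta)$.
Hence $U$ is bounded, and its dilates form a basis at zero.

\medskip
Part (b) is due to van den Dries~\cite{vdD}, see also \cite[Thm.~C]{WY}.
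By elimination of field quantifiers~\cite[Prop.~4.3]{Flenner}, there are polynomials $h_1, \ldots, h_k$ over $K$ and $m \ge 1$ such that membership of $x$ in $X$ depends only on the sets $h_j(x)(1 + m\mathfrak{m})$, where $\mathfrak{m}$ is the maximal ideal of $v$.
These sets are locally constant where $h_j(x) \neq 0$.
For $J \subseteq \{1, \ldots, k\}$, let $Z$ be the common zero set of $(h_j)_{j \in J}$, and let $Y$ be the set of points of $X \cap Z$ at which no other $h_j$ vanishes.
Then $Y$ is relatively open in $Z$, and these sets cover $X$.

\medskip
In (b), both $Z$ and $Z \setminus Y$ are closed and definable in the field $K$ whenever $X$ is.
So a henselian field of characteristic zero which is not algebraically closed satisfies the hypotheses of Lemma~\ref{lem:top}.

\begin{theorem}\label{thm:main}
In each of the cases (1)--(4) of the introduction, $T^*$ is trace equivalent to $D^{\lambda}(T)$, where $\lambda = \kappa + \aleph_0$.
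\end{theorem}

\begin{proof}
By Fact~\ref{fact:companion}(b), the maps $\theta \in \Theta$ witness local trace definability of any model of $T^*$ in its $L$-reduct.
So $D^\lambda(T)$ trace defines $T^*$ by Lemma~\ref{lem:upper}.

\medskip
For the converse fix $\Sa M \models T$, chosen in cases (3) and (4) to satisfy the hypotheses of Lemma~\ref{lem:top}.
Let $\mu = |M|^\lambda + |T|$ and let $\Sa F \succ \Sa M$ be $\mu^+$-saturated.
An infinite definable subset of $F$ has more than $\mu$ elements, whereas the algebraic closure of at most $\mu$ elements has size at most $\mu$.
So, given a list of at most $\mu$ infinite definable subsets of $F$, we can recursively pick one element from each so that these elements are distinct and independent over $M$.

In each case we pick such a set $A$ and define maps $f_i$ on it, extended by zero on $M$.
Lemma~\ref{lem:prescribe} then gives a model $(\Sa N, (\der_i)_{i<\kappa})$ of $T^*$.
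We verify the hypothesis of Lemma~\ref{lem:criterion} in this model for an index set $I$ of size $\lambda$, which completes the proof.
In (1) and (2) we use the thickening by singletons.

\medskip
(1): Let $I = \kappa$.
Pick independent elements $a_p$ for $p \in M^I$ and put $f_i(a_p) = p_i$.
The maps commute, as every $f_if_j$ is zero.
We have $\der_i a_p = p_i$ for all $i \in I$.

\medskip
(2): Let $I = \{(i, n) : 0 < i < \kappa,\ n < \omega\}$.
Pick independent elements $a_{p, n}$ for $p \in M^I$ and $n < \omega$.
Put $f_0(a_{p, n}) = a_{p, n + 1}$, and put $f_i(a_{p, n}) = p_{(i, n)}$ for $i > 0$.
We have $\der_i \der_0^n a_{p, 0} = p_{(i, n)}$ for all $(i, n) \in I$.

\medskip
(3) and (4): Let $I = \Theta$ and let $(B_b)_{b \in M}$ be the thickening in $\Sa F$ given by Lemma~\ref{lem:top}.
Pick independent elements $a_{p, \theta} \in B_{p_\theta}$ for $p \in M^I$ and $\theta \in \Theta$.
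Put $f_i(a_{p, \theta}) = a_{p, \der_i\theta}$.
The maps commute, as $\Theta$ is commutative.
We have $\theta a_{p, 1} = a_{p, \theta} \in B_{p_\theta}$ for all $\theta \in I$.
\end{proof}

The proof of (3) applies unchanged to any algebraically bounded theory with a model satisfying the hypotheses of Lemma~\ref{lem:top}.

\section{Further theories trace equivalent to $D^\kappa(T)$}\label{section:more}
The results of this section are all from \cite{W3}.
We show how they follow from the lemmas above.

\subsection{Sets and vector spaces}
Let $\triv$ be the theory of infinite sets and let $\vvec_\F$ be the theory of infinite vector spaces over a field $\F$.
An {\bf operator} is a unary function in the first case and a linear endomorphism in the second.
The model completions below eliminate quantifiers, being model completions of universal theories.

\begin{proposition}
Let $T$ be $\triv$ or $\vvec_\F$.
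\begin{enumerate}[leftmargin=*]
\item The model completion of the theory of $\kappa \ge \aleph_0$ commuting operators is trace equivalent to $D^\kappa(T)$.
\item The model completion of the theory of $\kappa \ge 2$ operators is trace equivalent to $D^{\kappa + \aleph_0}(T)$.
\item The model completion of the theory of $\kappa \ge \aleph_0$ equivalence relations is trace equivalent to $D^\kappa(\triv)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1) and (2), Fact~\ref{fact:companion} holds with operators in place of derivations, by quantifier elimination.
So does Lemma~\ref{lem:prescribe}, since operators can be prescribed on a basis, and commute once they commute there and on $M$.
(For $\triv$, let any fixed element of $M$ play the role of zero.)
The proofs of cases (1) and (2) of Theorem~\ref{thm:main} now apply word for word.

\medskip
For (3) we follow \cite[Prop.~4.1]{W3}.
Given a model, choose for each relation a self-map whose fibers are its classes.
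Together with the identity, these maps witness local trace definability in a pure set, so Lemma~\ref{lem:upper} applies.
Conversely, let $M$ be an infinite set.
For $i, j < \kappa$ let $E_{ij}$ be the equivalence relation on $M^\kappa \times \{0, 1\}$ whose classes are the fibers of the map $(p, 0) \mapsto p_i$, $(p, 1) \mapsto p_j$.
Embed this structure in a model of the model completion.
Send $p$ to $((p, 0), (p, 1))$, and treat elements of $M$ as constant sequences.
As $p_i = q_j$ is equivalent to $E_{ij}((p, 0), (q, 1))$, this is a trace definition by Lemma~\ref{lem:qe}.
\end{proof}

\subsection{Structures with a pairing}
The next lemma is a variant of \cite[Prop.~3.3]{W3}.

\begin{lemma}\label{lem:pair}
Suppose that $M \subseteq N$ and that the singletons form a thickening of $\Sa M \models T$ in $\Sa N$.
Let $l, r \colon N \to N$ be definable and let $S \subseteq N$ be nonempty.
If $(l, r)(S)$ contains $M \times S$, then $\Th(\Sa N)$ trace defines $D^{\aleph_0}(T)$.
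\end{lemma}

\begin{proof}
Put $g_n = l r^n$.
By induction on $m$, for any $b_0, \ldots, b_m \in M$ some $a \in S$ has $g_n(a) = b_n$ for all $n \le m$.
So Lemma~\ref{lem:criterion} applies in an $\aleph_1$-saturated elementary extension of $\Sa N$.
\end{proof}

\begin{proposition}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item The free J\'onsson--Tarski algebra has theory trace equivalent to $D^{\aleph_0}(\triv)$.
\item For $1 \le e < \omega$, separably closed fields of characteristic $p$ and Ershov invariant $e$ have theory trace equivalent to $D^{\aleph_0}(\acf_p)$.
\item The ordered differential field $\T$ of transseries, and tame pairs of real closed fields, have theories trace equivalent to $D^{\aleph_0}(\rcf)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): The algebra $N$ consists of a bijection $(l, r) \colon N \to N^2$ and its inverse.
Lemma~\ref{lem:pair} applies with $M = S = N$.
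The theory eliminates quantifiers~\cite{BP}.
An equation $t = t'$ is equivalent to the conjunction of $wt = wt'$ over all words $w$ in $l, r$ of a given length.
When that length is large, each $wt$ and $wt'$ reduces to a word in $l, r$ applied to a variable.
So Lemma~\ref{lem:upper} applies to these words.

\medskip
(2): Let $K$ be such a field and let $u_1, \ldots, u_{p^e}$ be the monomial basis of $K$ over its $p$th powers given by a $p$-basis.
Writing $x = \sum_j \lambda_j(x)^p u_j$ gives a definable bijection $K \to K^{p^e}$.
The algebraic closure $M$ of $\F_p$ lies in $K$, and its singletons form a thickening by quantifier elimination for $\acf_p$.
So Lemma~\ref{lem:pair} applies with $l = \lambda_1$, $r = \lambda_2$ and $S = K$.
Every definable set is a boolean combination of polynomial equations over $K$ in terms $\theta z_j$, with $\theta$ a word in the $\lambda_k$~\cite{Delon}.
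So Lemma~\ref{lem:upper} applies to these words, viewed as maps into the algebraic closure of $K$.

\medskip
(3): The theory of tame pairs of real closed fields is complete~\cite{DL}, and its model $(\T, \R)$ is a reduct of the differential field $\T$.
Let $S$ be the convex hull of $\R$ and let $\varepsilon > 0$ be infinitesimal.
On $S$ put $l(x) = \st(x)$ and $r(x) = (x - \st(x))/\varepsilon$, and let both maps vanish elsewhere.
They are definable in the pair, and $(l, r)(b + \varepsilon c) = (b, c)$ for $b \in \R$ and $c \in S$.
So the theory of the pair trace defines $D^{\aleph_0}(\rcf)$ by Lemma~\ref{lem:pair}.

It remains to show that $D^{\aleph_0}(\rcf)$ trace defines $\Th(\T)$.
By \cite[Thm.~16.0.1]{ADH}, $\T$ eliminates quantifiers after adding inversion, the dominance relation, and predicates for certain convex sets.
So each definable set is a boolean combination of conditions $P \ge 0$ and $Q \ne 0 \wedge P/Q \in C$, with $P, Q$ differential polynomials and $C$ convex.
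Every convex subset of $\T$ is the trace of an interval in a $|\T|^+$-saturated real closed extension $R$.
So Lemma~\ref{lem:upper} applies to the maps $\der^n \colon \T \to R$.
\end{proof}

\subsection{Local trace definability}
Say that $T$ {\bf locally trace defines} $T'$ if some family of functions witnesses local trace definability of a model of $T'$ in a model of $T$.
This relation is implied by trace definability, and it is transitive by the argument for Fact~\ref{fact:some}.

\begin{proposition}
If $|T'| \le \kappa$ then the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item $T$ locally trace defines $T'$.
\item $D^\kappa(T)$ trace defines $T'$.
\item $D^\kappa(T)$ trace defines $D^\kappa(T')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each $\emptyset$-definable set requires only finitely many witnessing functions.
So $\kappa$ functions suffice in (1), and Lemma~\ref{lem:upper} gives (2).
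By Lemma~\ref{lem:qe}, $D^\kappa(\Sa M)$ is locally trace definable in any large enough $\Sa F \succ \Sa M$, using the projections, the inclusion of $M$, and an injection $M^\kappa \to F$.
Thus $T$ locally trace defines $D^\kappa(T)$, and (2) implies (1).
For the same reason (1) implies that $T$ locally trace defines $D^\kappa(T')$.
That theory has cardinality $\kappa$, so (3) follows from the implication already proved.
Finally, (3) implies (2) because $T'$ is the theory of one sort of $D^\kappa(T')$.
\end{proof}

\end{document}
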